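\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\B}{\mathbb{B}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cU}{\mathcal{U}}

\begin{document}
\title[Convergence and blow up of the Yamabe flow]{Convergence and blow up of the Yamabe flow on conic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the normalized Yamabe flow on singular spaces with positive Yamabe constant, for arbitrary initial energy. On a four-dimensional conic manifold with tips of orbifold type we show that the flow converges unless it splits into round bubbles, one at each point of a set of tips. If no tip has zero mass, then all solutions converge if and only if all masses are positive. Under a non-degeneracy condition we find the exact blow up rate of every non-convergent solution. In all dimensions we prove convergence in the conformal class of a singular Einstein metric. The main tool is a monotonicity formula that measures the scale of concentration.
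\end{abstract}
\maketitle

\section{Introduction}

Let $\B$ be a compact connected conic manifold of dimension $n\geq3$. Thus, away from a finite set $P$ of \emph{tips}, $\B$ is a Riemannian manifold $(M,g_0)$, and near each tip $g_0=dr^2+r^2h(r)$ for a smooth family of metrics $h(r)$ on a closed cross-section. We consider the normalized Yamabe flow
\begin{equation}\label{flow}
g'(t)=-(R_{g(t)}-\sigma(t))g(t),\qquad g(t)=u(t)^{\frac{4}{n-2}}g_0,\qquad u(0)=u_0,
\end{equation}
where $\sigma(t)$ is the mean value of the scalar curvature $R_{g(t)}$. If $R_{h(0)}=(n-1)(n-2)$, a short time solution that preserves the tips was constructed by Roidos \cite{Ro}, and by Carron, Lye and Vertman \cite{CLV} it exists for all times. Our question is whether it finds a metric of constant scalar curvature, and what happens if it does not. We assume throughout that the Yamabe constant $Y$ is positive. This is the case in which the volume can concentrate.

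We work with the following quantity. Fix a metric $\hat g$ in the conformal class, write $g(t)=f^2\hat g$ and put
\begin{equation}\label{defH}
H=\int_M\Big(R_g-\frac{n-1}{n+1}\,\sigma\Big)f\,dV_g.
\end{equation}
A bubble of size $1/\lambda$ contributes a positive multiple of $\lambda$ to $H$. We show that, up to a convergent factor, $H$ is eventually non-increasing when $\hat g$ is Einstein. In dimension four, for any $\hat g$, its growth is controlled by the masses of the concentration points.

Let first $n=4$, and let the tips be of \emph{orbifold type}: near $p\in P$ the space is the quotient of a smooth Riemannian ball by a non-trivial group $\Gamma_p$ acting freely away from the center. Smoothness is understood in these local lifts, and we put $\Gamma_x=\{1\}$ for $x\notin P$. Let $G_x$ be the Green function of $L=-6\Delta+R_{g_0}$ with pole $x$, normalized by $G_x\sim r^{-2}$, where $r$ is the distance to $x$. In conformal normal coordinates at $x$ (see \cite{LP}) we have
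\begin{equation}\label{green}
G_x=r^{-2}+A_x+O(r^{1/2}),
\end{equation}
and the expansion may be differentiated twice. We call $A_x$ the \emph{mass} of $x$. It is a positive multiple of the ADM mass of $G_x^2g_0$, and at a tip it can have either sign \cite{LeB}. After a conformal change, $g_0$ itself has conformal normal coordinates at the tips. Define a symmetric matrix $\M$ and the \emph{bubbles} $W_{p,a}$ by
$$
\M_{pp}=\frac{A_p}{|\Gamma_p|},\quad \M_{pp'}=\frac{G_{p'}(p)}{|\Gamma_p|}\quad(p,p'\in P,\ p\neq p'),\qquad W_{p,a}=\frac{2aG_p}{1+a^2G_p}\quad(a>0).
$$
For small $a$, the metric $W_{p,a}^2g_0$ is concentrated at $p$ and is close there to the round $S^4/\Gamma_p$. For $I\subset P$ let $\M_I$ be the corresponding principal submatrix. Rescaling space and time, we may assume that $\sigma(t)\to12$.

\begin{theorem}\label{main}
Let $\B$ be a four-dimensional conic manifold with a non-empty set of tips, all of orbifold type, and with $Y>0$. Let $u$ solve \eqref{flow} with any smooth $u_0>0$, scaled so that $\sigma(t)\to12$. Then $\max u(t)\leq C\sqrt t$ for $t\geq1$, and exactly one of the following holds.
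\begin{itemize}
\item[(I)] $g(t)$ converges smoothly to a metric of constant scalar curvature.
\item[(II)] There are a non-empty set $I\subset P$ with $\min_{p\in I}A_p\leq0$, times $t_k\to\infty$ and numbers $a_{p,k}\to0$ such that $u(t_k)-\sum_{p\in I}W_{p,a_{p,k}}\to0$ in $H^1(\B)$.
\end{itemize}
Suppose that {\rm(II)} holds and no principal minor of $\M_I$ vanishes. Then $\M_I$ is negative definite and
\begin{equation}\label{rate}
u(t)-\sum_{p\in I}W_{p,\,b_p/\sqrt t}\to0\quad\text{in $H^1(\B)$ as $t\to\infty$},
\end{equation}
where $b$ is the unique positive solution of $180\,|\Gamma_p|\,b_p(\M_Ib)_p=-1$, $p\in I$.

Finally, if $A_p<0$ for some $p\in P$, then {\rm(II)} occurs with $I=\{p\}$ for a non-empty open set of initial data.
\end{theorem}

\begin{corollary}\label{cor}
Let $\B$ be as in Theorem \ref{main}.
\begin{itemize}
\item[(a)] If no tip has zero mass, then the flow converges for all initial data if and only if all tips have positive mass.
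\item[(b)] If there is only one tip $p$, then every non-convergent solution satisfies $u(t)-W_{p,a(t)}\to0$ in $H^1(\B)$ as $t\to\infty$, for some $a(t)\to0$. If $A_p\neq0$, one can take $a(t)=(180|A_p|t)^{-1/2}$.
\end{itemize}
\end{corollary}

In an Einstein conformal class we need no restriction on the dimension and almost none on the singularities. By a \emph{singular Einstein space} we mean a compact $\mathrm{RCD}(n-1,n)$ space, with its $n$-dimensional Hausdorff measure, which is the completion of a smooth $n$-manifold $(M,g_0)$ with $\mathrm{Ric}=(n-1)g_0$ and whose singular set has zero capacity. Examples are Einstein conic manifolds, Einstein stratified spaces with cone angles at most $2\pi$ in codimension two \cite{BKMR}, and non-collapsed limits of Einstein manifolds with $\mathrm{Ric}=n-1$ \cite{CN}.

\begin{theorem}\label{einstein}
On a singular Einstein space of dimension $n\geq3$, let $u_0\in C^\infty(M)\cap H^1$ be bounded between positive constants, with $\Delta u_0\in L^q$ for some $q>n/2$. Then $u(t)$ converges uniformly to a positive Lipschitz function $u_\infty$, and $u_\infty^{4/(n-2)}g_0$ is Einstein.
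\end{theorem}

On closed manifolds, convergence of the flow was studied by Ye \cite{Ye} and by Schwetlick and Struwe \cite{SS}, and for arbitrary initial energy by Brendle \cite{Br1}, \cite{Br2}. Brendle's argument uses the fact that every bubble lowers the energy. A bubble at a tip of negative mass raises it, so here we must exclude some bubbles while allowing others.

On singular spaces, convergence in the negative case is due to Bahuaud and Vertman \cite{BV}, and long time existence in the positive case to \cite{LV} and \cite{CLV}. The closest earlier work is \cite{CLV}. It proves convergence under a low energy condition and a concentration-compactness alternative along subsequences, and it examines one of Viaclovsky's orbifolds \cite{Vi}, which have no conformal metric of constant scalar curvature. Corollary \ref{cor}(b) describes every solution on these orbifolds. For the elliptic problem see \cite{ACM}, \cite{FM} and \cite{Mo}; the role of the mass of a tip appears in \cite{Vi} and \cite{JV}.

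The identity in Lemma \ref{obata} is Obata's \cite{Ob}, and the link between identities of this type and the mass goes back to Schoen \cite{Sc}. Related identities give Lyapunov functionals for other nonlinear diffusions \cite{DEL}, but we have not seen \eqref{defH} used for the Yamabe flow. Section \ref{sec:bubbles} follows the method of Bahri \cite{Ba}. An analogue of $\M$ appears in \cite{BLR}, and solutions with an analogous rate were found for the critical fast diffusion equation on bounded domains in \cite{GK} and \cite{SWZ}.

Outside Einstein conformal classes our results are confined to orbifold tips in dimension four. If there are several tips and $\M_I$ has a vanishing principal minor, we obtain (II) only along a sequence of times.

\section{The Yamabe flow on singular spaces}

Following \cite{CLV}, call $(M,g_0)$ \emph{admissible} if it is the regular part of a compact Ahlfors $n$-regular space with a Poincar\'e inequality, $C_c^\infty(M)$ is dense in $H^1$, and $R_{g_0}\in L^q$ for some $q>n/2$. The spaces in Theorems \ref{main} and \ref{einstein} are admissible, and so are the initial metrics considered there. We write $R=R_{g(t)}$.

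\begin{theorem}[{\cite[Theorem 2.8 and Section 3]{CLV}}]\label{clv}
If the initial metric is admissible and $Y>0$, then \eqref{flow} has a unique solution for all $t\geq0$ that is locally in time bounded between positive constants and is a smooth map from $(0,\infty)$ to $\{v\in H^1:\Delta v\in L^q\}\subset L^\infty$. For $t>0$ we have $R\in H^1\cap L^\infty$, and $R$ is uniformly bounded below for $t\geq1$. The volume is constant, and
\begin{equation}\label{evol}
\partial_tR=(n-1)\Delta_gR+R(R-\sigma),\qquad \sigma'=-\frac{n-2}{2\,\mathrm{Vol}}\,\delta^2,\qquad \delta:=\|R-\sigma\|_{L^2(g)},
\end{equation}
where the first equation holds against test functions in $H^1$.
\end{theorem}

By parabolic regularity $u$ is smooth on $M$, and also in the local lifts at orbifold tips. Since $Y>0$, $\sigma$ decreases to a limit $\sigma_\infty>0$, and $\int_1^\infty\delta^2dt<\infty$. The next fact is essentially known (see \cite{SS}, \cite{Br1}, \cite{CLV}); we recall the argument.

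\begin{lemma}\label{Rconv}
$\|R-\sigma\|_{L^\infty}\to0$ as $t\to\infty$.
\end{lemma}

\begin{proof}
Put $\varphi=R-\sigma$ and $m_q=\int|\varphi|^qdV_g$. As $\varphi\geq-C$ has mean zero, $m_1\leq C$. Hence $|\sigma'|m_{q-1}\leq Cm_1m_q\leq Cm_q$ for $q\geq2$, and \eqref{evol} gives
\begin{equation}\label{mq}
m_q'+c\int\big|\nabla|\varphi|^{q/2}\big|^2dV_g\leq\Big(q-\frac n2\Big)\int\varphi|\varphi|^qdV_g+Cm_q.
\end{equation}
By conformal invariance of $Y$ we also have
\begin{equation}\label{sob}
Y\|\zeta\|^2_{L^{2n/(n-2)}(g)}\leq\int\Big(\frac{4(n-1)}{n-2}|\nabla\zeta|^2+R\zeta^2\Big)dV_g.
\end{equation}
We claim that $\inf_{[t,t+1]}m_s\to0$ for some $s>n/2$, $s\geq2$. For $n=3$ take $s=2$. For $n=4$, \eqref{mq} with $q=2$ shows that $m_2\to0$ and that $\int|\nabla\varphi|^2dV_g$ is integrable in time. Then \eqref{sob} with $\zeta=\varphi$, together with $m_3\leq(m_2m_4)^{1/2}$, shows that $m_4^{1/2}$ is integrable; take $s=4$. For $n\geq5$ choose $q\in[2,n/2)$ with $s=q+1>n/2$. Since $\varphi\geq-C$, \eqref{mq} gives $m_q'+cm_s\leq Cm_2$, so $m_s$ is integrable.

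While $m_s\leq1$, H\"older's inequality turns \eqref{sob} into a uniform Sobolev inequality and \eqref{mq} into $m_s'\leq Cm_s$. Thus $m_s\to0$. Moser iteration for $\partial_t\varphi=(n-1)\Delta_g\varphi+R\varphi-\sigma'$, whose potential is bounded in $L^s$, finishes the proof.
\end{proof}

We also use the following consequence of the \L ojasiewicz--Simon inequality. Its proof relies on Schauder and Fredholm theory, and is the same on closed orbifolds as on closed manifolds.

\begin{theorem}[Simon {\cite{Si}}]\label{simon}
On a closed orbifold, if $u(t_k)$ is uniformly bounded for some sequence $t_k\to\infty$, then $g(t)$ converges smoothly to a metric of constant scalar curvature.
\end{theorem}

\section{A monotonicity formula}

Let $\hat g$ be a conformal metric whose factor with respect to $g_0$ lies in $C^\infty(M)\cap H^1$ and is bounded between positive constants. Let $g=f^2\hat g$, let $H$ be as in \eqref{defH}, and put
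$$
D=\int_M\langle\nabla R,\nabla f\rangle_g\,dV_g.
$$

\begin{proposition}\label{mono}
Along the flow, with $\kappa=\frac{n-1}{n+1}$,
\begin{equation}\label{Hprime}
H'=-(n-1)D-\frac{n-1}2\int(R-\sigma)^2f\,dV_g-\kappa\sigma'\int f\,dV_g.
\end{equation}
Moreover, $H=\big(\frac{2\sigma_\infty}{n+1}+o(1)\big)\int f\,dV_g$ as $t\to\infty$, and there are $K$, $t_0$, independent of $\hat g$, such that
\begin{equation}\label{Hmono}
(e^{K\sigma}H)'\leq-(n-1)e^{K\sigma}D\quad\text{for } t\geq t_0.
\end{equation}
\end{proposition}

\begin{proof}
We have $\partial_t(f\,dV_g)=-\frac{n+1}2(R-\sigma)f\,dV_g$. So \eqref{Hprime} follows from \eqref{evol} and
$$
R-\tfrac{n+1}2(R-\kappa\sigma)=-\tfrac{n-1}2(R-\sigma).
$$
Lemma \ref{Rconv} gives the second claim. With $K=(n-1)/\sigma_\infty$ we then have $KH\geq\kappa\int f\,dV_g$ for large $t$, and \eqref{Hmono} follows because $\sigma'\leq0$.
\end{proof}

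Denote by $E$ and $\hat E$ the trace-free Ricci tensors of $g$ and $\hat g$, and by $\mathring\nabla^2$ the trace-free Hessian. Recall that
\begin{equation}\label{conf}
E-\hat E=-(n-2)f^{-1}\mathring\nabla^2_gf=(n-2)f\,\mathring\nabla^2_{\hat g}(f^{-1}),\qquad \mathrm{div}_gE=\frac{n-2}{2n}\,dR.
\end{equation}

\begin{lemma}\label{obata}
Let $g$ and $\hat g$ be two conformal metrics of the above kind. If $R_g\in H^1$, $\nabla f\in L^\infty$ and $\hat E\in L^2$, then $E\in L^2$ and
$$
D=\frac{2n}{(n-2)^2}\int_Mf\langle E,E-\hat E\rangle_g\,dV_g.
$$
\end{lemma}

\begin{proof}
Choose Lipschitz functions $0\leq\chi_j\leq1$ with compact support in $M$ and $\chi_j\to1$ in $H^1$. By \eqref{conf} and integration by parts,
$$
\frac{n-2}{2n}\int\chi_j^2\langle\nabla R,\nabla f\rangle=\frac1{n-2}\int\chi_j^2f\langle E,E-\hat E\rangle-2\int\chi_jE(\nabla\chi_j,\nabla f),
$$
with everything taken with respect to $g$. The last term is $O(\|\chi_jE\|_{2}\|\nabla\chi_j\|_{2})$. Hence $\|\chi_jE\|_2$ is bounded, and we can let $j\to\infty$.
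\end{proof}

\section{Concentration and mass}\label{sec:conc}

From now on, until the proof of Theorem \ref{einstein}, $\B$ is as in Theorem \ref{main}. Integrals, norms and balls refer to $g_0$ unless stated otherwise. In this section $c,C>0$ depend only on $(\B,g_0)$. We have $LG_x=24\pi^2|\Gamma_x|^{-1}\delta_x$, with $\delta_x$ the Dirac measure, and $c\leq d(x,y)^2G_x(y)\leq C$.

\begin{lemma}\label{pmt}
The function $x\mapsto A_x$ is continuous and positive on $\B\setminus P$, and it tends to $+\infty$ at $P$.
\end{lemma}

\begin{proof}
The conformal normal coordinates can be chosen to depend smoothly on $x$, and \eqref{green} is then locally uniform (cf. \cite[Appendix B]{Br1}). This gives continuity. By the positive mass theorem of Dai, Sun and Wang \cite{DSW}, an asymptotically flat four-manifold with finitely many isolated conical singularities and non-negative scalar curvature has positive mass unless it is $\mathbb R^4$. We apply this to $G_x^2g_0$, which is not Euclidean because $P\neq\emptyset$.

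Let $\tilde G$ be the Dirichlet Green function of a lifted ball at $p\in P$, normalized like $G$. By the maximum principle, $G_x-\sum_{\gamma\in\Gamma_p}\tilde G_{\gamma x}$ is uniformly bounded as $x\to p$. The constant term of $\tilde G_x$ stays bounded, so $A_x=\sum_{\gamma\neq1}\tilde G_{\gamma x}(x)+O(1)\to\infty$.
\end{proof}

For a smooth function $\psi>0$ on $\B$ we take $\hat g=\psi^{-2}g_0$, so that $f=\psi u$, and write $H_\psi$, $D_\psi$, $E_\psi$ for $H$, $D$, $\hat E$. In dimension four $\langle E,E\rangle dV$ is unchanged if the metric used to contract and integrate is changed conformally. Hence
\begin{equation}\label{four}
H_\psi=\int\psi\Big(R-\frac35\sigma\Big)u^5,\qquad D_\psi=2\int\psi u\langle E,E-E_\psi\rangle.
\end{equation}

Let $t_k\to\infty$ and $u_k=u(t_k)$. We pass to subsequences freely. The $u_k$ are bounded in $H^1$ and solve $Lu_k=R_ku_k^3$ with $R_k\to12$ uniformly. By the usual $\varepsilon$-regularity there is a finite set $S$ such that $u_k$ is locally bounded on $\B\setminus S$, while its maximum over any ball centered in $S$ tends to infinity. The weak limit $u_\infty$ is a smooth solution of $Lu_\infty=12u_\infty^3$, and is positive or zero.

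For $x\in S$ let $x_k\to x$ be a point where $u_k$ attains its maximum $2\lambda_k$ over a fixed small ball about $x$. We work in the local lift at $x$, and now let $r$ be the distance to $x_k$. By \cite{CGS},
\begin{equation}\label{blow}
\lambda_k^{-1}u_k(\exp_{x_k}(y/\lambda_k))\to\frac2{1+|y|^2}\quad\text{locally uniformly on }\mathbb R^4,
\end{equation}
and Green's formula then gives
\begin{equation}\label{lower}
u_k\geq\frac{c}{\lambda_kr^2}\quad\text{for }r\geq\lambda_k^{-1}.
\end{equation}

Put $N_k=\int u_k^3$ and $w_k=u_k/N_k$. The measures $u_k^3/N_k$ converge to a probability measure $\mu$. Thus $w_k\to w=12L^{-1}\mu$ in $L^1$. Since $Lw_k=R_ku_k^2w_k$, the convergence also holds in $C^1$ and $W^{2,2}$ on compact subsets of $\B\setminus S$. Let
$$
\alpha_x=\frac{|\Gamma_x|}{2\pi^2}\,\mu(\{x\}).
$$
If $u_\infty>0$, then $w$ is a multiple of $u_\infty$ and all $\alpha_x$ vanish. If $u_\infty=0$, then $\mu$ is supported in $S$ and $w=\sum_{x\in S}\alpha_xG_x$. In both cases, lower semicontinuity of the Green kernel gives
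\begin{equation}\label{lsc}
\liminf w_k(y_k)\geq w(x)\in(0,\infty]\quad\text{whenever }y_k\to x.
\end{equation}
We may assume that $\lambda_kN_k\to\ell_x\in[0,\infty]$. By \eqref{blow}, $\ell_x\geq c/\alpha_x$, and so for every $\rho>0$
\begin{equation}\label{height}
\liminf N_k\int_{B_\rho(x)}u_k^5\geq c/\alpha_x\in(0,\infty].
\end{equation}

Call $x$ \emph{simple} if $\alpha_x>0$, $\ell_x=2/\alpha_x$, and $u_k-2\lambda_k/(1+\lambda_k^2r^2)\to0$ in $L^4$ near $x$ in the lift. If $x$ is simple and $\rho$ is small, then
\begin{equation}\label{height2}
\limsup N_k\int_{B_\rho(x)}u_k^5\leq C/\alpha_x.
\end{equation}
If a tip $x$ is simple, the $\Gamma_x$-invariance of $u_k$ forces $\lambda_kd(x_k,x)\to0$. Finally, let $E_k$ be the trace-free Ricci tensor of $g(t_k)$ and define, along a subsequence,
$$
\beta_x=\lim_{\rho\to0}\lim_{k\to\infty}\int_{B_\rho(x)}w_k|E_k|^2\in[0,\infty].
$$

\begin{lemma}\label{defect}
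Let $x\in S$. If $\alpha_x=0$, then $\beta_x\geq c\,w(x)$. If $\alpha_x>0$, then $\beta_x=\infty$ or $x$ is simple.
\end{lemma}

\begin{proof}
We work in the lift, and put $v_k=1/u_k$. Fix a cut-off function $\theta$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$, and let
$$
J_k(s)=\frac1{2\pi^2}\int v_k\,r^{-3}\partial_r\big(r^{-1}\partial_r[\theta(r/s)]\big).
$$
For the Euclidean metric this functional takes the value $2\gamma$ on $\gamma_0+\gamma r^2$. So \eqref{blow} gives $J_k(1/\lambda_k)=(1+o(1))\lambda_k$. Also
\begin{equation}\label{Jbound}
|J_k(s)|\leq Cs^{-2}\sup_{s\leq r\leq2s}v_k.
\end{equation}

For small $\rho\geq2/\lambda_k$ let $\Theta=\theta(r/\rho)-\theta(\lambda_kr)$, and consider the trace-free tensor $T=\Theta r^{-4}(dr\otimes dr-g_0/4)$. Since $\Delta r=3/r+O(r)$,
$$
\mathrm{div}\,\mathrm{div}\,T=\tfrac34r^{-3}\partial_r(r^{-1}\partial_r\Theta)+O(r^{-4}).
$$
On the support of $T$ we have $v_k\leq C\lambda_kr^2$ by \eqref{lower}. Therefore
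$$
\int\langle T,\nabla^2v_k\rangle=\tfrac32\pi^2\big(J_k(\rho)-J_k(1/\lambda_k)\big)+O(\lambda_k\rho^2).
$$
By the Cauchy--Schwarz inequality, the left side is at most $C(\lambda_k^3\rho^2)^{1/2}\big(\int_{r\leq2\rho}u_k^3|\mathring\nabla^2v_k|^2\big)^{1/2}$ in absolute value. By \eqref{conf}, $2u_k\mathring\nabla^2v_k-E_k$ is bounded. We obtain
\begin{equation}\label{key}
\Big|\frac{J_k(\rho)}{\lambda_k}-1\Big|\leq o(1)+C\rho^2+C\Big(\lambda_kN_k\rho^2\int_{r\leq2\rho}w_k(|E_k|^2+1)\Big)^{1/2}.
\end{equation}

Suppose that $\ell_x=\infty$, which is the case if $\alpha_x=0$. Given $\tau>0$, define $\rho_k$ by $\lambda_kN_k\rho_k^2=\tau$. Then $\rho_k\to0$ and $\lambda_k\rho_k\to\infty$. From \eqref{lsc}, \eqref{Jbound} and \eqref{key} we get
$$
1\leq\frac{C}{\tau w(x)}+C(\tau\beta_x)^{1/2}.
$$
If $\alpha_x=0$, the choice $\tau=2C/w(x)$ gives $\beta_x\geq cw(x)$. If $\alpha_x>0$, then $w(x)=\infty$, and letting $\tau\to0$ gives $\beta_x=\infty$.

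It remains to consider $\alpha_x>0$ with $\ell_x$ and $\beta_x$ finite. In \eqref{key} let first $k\to\infty$ and then $\rho\to0$. Since $N_kv_k\to1/w$ away from $x$ and $1/w\sim r^2/\alpha_x$, we find $\ell_x=2/\alpha_x$. Hence, in the lift, the integral of $\lambda_ku_k^3$ over a small ball about $x$ tends to $2\pi^2\alpha_x\ell_x=4\pi^2$. This is the integral of $(2/(1+|y|^2))^3$ over $\mathbb R^4$. By \eqref{blow}, the part of that ball where $r\geq\Lambda/\lambda_k$ contributes an amount whose limit tends to zero as $\Lambda\to\infty$. As $u_k^4\leq2\lambda_ku_k^3$, the same is true of $u_k^4$. So $x$ is simple.
\end{proof}

For $u_\infty=0$ put $w^\circ(x)=\sum_{y\in S\setminus\{x\}}\alpha_yG_y(x)$. Define
$$
d_x=\beta_x\quad\text{if }\alpha_x=0,\qquad d_x=\beta_x+\frac{192\pi^2}{|\Gamma_x|}\big(\alpha_xA_x+w^\circ(x)\big)\quad\text{if }\alpha_x>0.
$$

\begin{proposition}\label{liminf}
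For every smooth $\psi>0$ we have $\liminf D_\psi(t_k)/N_k\geq\sum_{x\in S}\psi(x)d_x$.
\end{proposition}

\begin{proof}
By \eqref{four}, $D_\psi(t_k)/N_k=2\int\psi w_k\langle E_k,E_k-E_\psi\rangle$. We have $2\langle E_k,E_k-E_\psi\rangle\geq|E_k|^2-|E_\psi|^2$, and $w_k\to w$ in $L^1$. So the balls $B_\rho(x)$, $x\in S$, contribute at least $\sum\psi(x)\beta_x$ when $k\to\infty$ and then $\rho\to0$.

On the complement $\Omega$ of these balls the integral converges to the same expression for $\bar g=w^2g_0$. This metric has constant scalar curvature, so its trace-free Ricci tensor $\bar E$ is divergence free. With $f=\psi w$, \eqref{conf} shows that the limit equals
$$
-4\int_\Omega\langle\bar E,\nabla_{\bar g}^2f\rangle_{\bar g}\,dV_{\bar g}=4\sum_{x\in S}\int_{\partial B_\rho(x)}\bar E(\nabla_{\bar g}f,\nu)\,dA_{\bar g},
$$
where the unit normal $\nu$ points away from $x$. If $\alpha_x=0$, then $w$ is smooth at $x$ and the boundary term tends to zero.

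Let $\alpha=\alpha_x>0$. We compute with a conformal normal metric that agrees with $g_0$ at $x$, and let $r$ be the distance to $x$. With $B=\alpha A_x+w^\circ(x)$, \eqref{green} gives
$$
w^{-1}=\alpha^{-1}r^2-B\alpha^{-2}r^4+O(r^{9/2}).
$$
In these coordinates $\mathrm{Ric}(x)=0$, $\mathring\nabla^2r^2=O(r^2)$, and $\Delta r^2=8$ to high order. Hence \eqref{conf} shows that $\bar E$ is bounded, so that the shape of the balls is immaterial, and that
$$
\bar E(\partial_r,\partial_r)=-12B/\alpha+o(1),\qquad\nabla_{\bar g}f=-2\psi(x)\alpha^{-1}r\partial_r+o(r).
$$
As $\nu\,dA_{\bar g}=w^2\partial_r\,dA$, the boundary integral tends to $48\pi^2\psi(x)B/|\Gamma_x|$.
\end{proof}

\section{Metrics close to a sum of bubbles}\label{sec:bubbles}

Fix a non-empty set $I\subset P$. For $a\in(0,\infty)^I$ write
$$
W_p=W_{p,a_p},\quad W=\sum_{p\in I}W_p,\quad Z_p=a_p\partial_{a_p}W_p,\quad e=LW-12W^3,\quad\cL=L-36W^2.
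$$
Then $|Z_p|+|a_p\partial_{a_p}Z_p|\leq CW_p$. The norm $\|\cdot\|$ is that of $H^1(\B)$. For $U=2s/(s^2+|y|^2)$ and $Z=s\partial_sU$ on $\mathbb R^4$ one computes
\begin{equation}\label{ints}
\int|y|^2U^3Z=\frac{8\pi^2}3s^2,\qquad\int U^2Z=\frac{4\pi^2}3s,\qquad\int U^2Z^2=\frac{8\pi^2}{15}.
\end{equation}

\begin{lemma}\label{expand}
As $|a|\to0$ we have
\begin{gather}
\|e\|_{L^{4/3}}+\|\cL Z_p\|_{L^{4/3}}+\|\cL W_p+24W^2W_p\|_{L^{4/3}}\leq C|a|^2,\label{e1}\\
\int eZ_p=-96\pi^2a_p(\M_Ia)_p+o(a_p|a|),\label{e2}\\
\int\xi\cL\xi\geq c\|\xi\|^2-C\sum_{p\in I}\Big[\Big(\int W^2W_p\xi\Big)^2+\Big(\int W^2Z_p\xi\Big)^2\Big],\quad\xi\in H^1.\label{e3}
\end{gather}
\end{lemma}

\begin{proof}
The function $W_p$ is $C^2$, and the chain rule gives $LW_p=(12+k_p)W_p^3$ with
$$
k_p=3G_p^{-3}|\nabla G_p|^2-12+\tfrac14R_{g_0}(G_p^{-1}+a_p^2)=-36A_pr^2+O(r^{5/2}+a_p^2r^2).
$$
Here $r=d(\cdot,p)$, and we used \eqref{green} and $R_{g_0}=O(r^2)$. Thus
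$$
e=\sum_pk_pW_p^3-12\Big(W^3-\sum_pW_p^3\Big),\qquad\cL Z_p=a_p\partial_{a_p}e.
$$
From $W_p\leq Ca_p/(a_p^2+r^2)$ we get $\|r^2W_p^3\|_{L^{4/3}}\leq Ca_p^2$ and $\|W_p^2W_{p'}\|_{L^{4/3}}\leq Ca_pa_{p'}$ for $p\neq p'$. This proves \eqref{e1}.

By rescaling at $p$ and \eqref{ints},
$$
\int k_pW_p^3Z_p=-96\pi^2\M_{pp}a_p^2+o(a_p^2),\qquad36\int W_p^2Z_pW_{p'}=96\pi^2\M_{pp'}a_pa_{p'}+o(a_pa_{p'}).
$$
Every other term of $\int eZ_p$ is $O\big(a_p|a|\sum_{p'}a_{p'}^2|\log a_{p'}|\big)$, and \eqref{e2} follows.

The bound \eqref{e3} is the standard coercivity estimate (see \cite{Ba}), proved by contradiction and rescaling at each $p\in I$. The limits are $\Gamma_p$-invariant functions on $S^4$, where the conformal Laplacian has eigenvalues $12,36,72,\dots$. Since $\Gamma_p$ fixes no non-zero vector of $\mathbb R^4$, the invariant part of each of the first two eigenspaces is one-dimensional. These two lines correspond to $W_p$ and $Z_p$, and on their complement the limit form is positive.
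\end{proof}

Let $\cU_\varepsilon$ be the set of $u\in H^1$ with $\|u-W\|<\varepsilon$ for some $|a|<\varepsilon$. For small $\varepsilon$, the implicit function theorem in the variables $\log a_p$ gives a $C^1$ map $u\mapsto a$ on $\cU_\varepsilon$ such that
\begin{equation}\label{orth}
\int(u^3-W^3)Z_p=0\quad(p\in I),\qquad|a|+\|\xi\|\leq C\varepsilon,\quad\text{where }\xi=u-W.
\end{equation}
Indeed, by \eqref{ints} the Jacobian is close to the diagonal matrix with entries $-8\pi^2/(5|\Gamma_p|)$.

\begin{lemma}\label{static}
Let $\varepsilon$ be small, $u\in\cU_\varepsilon$, $F=Lu-12u^3$ and $\eta=\|F\|_{H^{-1}}$. Then $\|\xi\|\leq C(\eta+|a|^2)$ and
\begin{equation}\label{FZ}
\int FZ_p=-96\pi^2a_p(\M_Ia)_p+o(a_p|a|)+O(\eta^2+|a|^4).
\end{equation}
If no principal minor of $\M_I$ vanishes, then $|a|^2+\|\xi\|\leq C\eta$.
\end{lemma}

\begin{proof}
We have $F=e+\cL\xi+O(\|\xi\|^2)$ in $H^{-1}$. By \eqref{orth}, $\int W^2Z_p\xi=O(\|\xi\|^2)$. Testing $F$ with $W_p$ and using \eqref{e1} gives
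\begin{equation}\label{FW}
\int FW_p=-24\int W^2W_p\xi+O(|a|^2+\|\xi\|^2).
\end{equation}
Testing with $\xi$ and using \eqref{e3} now yields the bound on $\|\xi\|$. Testing with $Z_p$ yields \eqref{FZ}, by \eqref{e1} and \eqref{e2}.

If $a\neq0$ and $a_p(\M_Ia)_p=0$ for all $p$, then the principal minor indexed by the support of $a$ vanishes. So under the last hypothesis $\max_p|a_p(\M_Ia)_p|\geq c|a|^2$, and \eqref{FZ} gives $|a|^2\leq C\eta$.
\end{proof}

\section{Long time behavior of the flow}

\subsection*{Proof of Theorem \ref{main}}
The proof has five steps.

\subsubsection*{Choice of weights}
Consider any sequence $t_k\to\infty$ with $u_\infty=0$, in the notation of Section \ref{sec:conc}, and put $\alpha_p=0$ for tips $p\notin S$. By Lemma \ref{defect},
\begin{equation}\label{dx}
d_x\geq c\,w^\circ(x)+192\pi^2|\Gamma_x|^{-1}\alpha_xA_x,\qquad x\in S.
\end{equation}
We also have $c\leq\sum_{x\in S}\alpha_x\leq C$ and $G_y(x)\geq c\,d(x,y)^{-2}$. Together with Lemma \ref{pmt}, this gives constants $c_1,C_1,C_2,\rho_0>0$, depending only on $(\B,g_0)$, such that
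\begin{align}
d_x&\geq\max\{c_1,\alpha_xA_x\}&&\text{for }x\in S\setminus P,\label{d1}\\
d_p&\geq c_1-C_1\alpha_p\geq-C_2/|P|&&\text{for }p\in S\cap P,\label{d2}\\
d_x&\geq c_1+C_1\alpha_p&&\text{for }p\in P,\ x\in S,\ 0<d(x,p)<\rho_0,\label{d3}
\end{align}
and the balls $B_{2\rho_0}(p)$, $p\in P$, are disjoint. Call a tip $p$ \emph{quiet} if $S\cap B_{\rho_0}(p)$ is empty, or equals $\{p\}$ and $\alpha_p\geq c_1/(2C_1)$. By \eqref{d2} and \eqref{d3},
\begin{equation}\label{quiet}
\sum_{x\in S\cap B_{\rho_0}(p)}d_x\geq c_1/2\quad\text{if $p$ is not quiet.}
\end{equation}

Let $0\leq\chi_p\leq1$ be smooth, equal to $1$ on $B_{\rho_0}(p)$ and supported in $B_{2\rho_0}(p)$. Let $\varepsilon_1>0$ be small and $\varepsilon_2=\varepsilon_1\min\{1,c_1/(4C_2)\}$; the conditions imposed on $\varepsilon_1$ below depend only on $(\B,g_0)$. By Lemma \ref{pmt} there is a smooth $\psi_0>0$ with $\psi_0=\varepsilon_2$ on $P$ and $\psi_0(x)A_x\geq1$ for $x\notin P$. Put
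$$
\psi_p=\psi_0+\varepsilon_1\chi_p,\qquad\cH(t)=e^{K\sigma(t)}\max_{p\in P}H_{\psi_p}(t),\quad t\geq t_0,
$$
with $K$, $t_0$ from Proposition \ref{mono}. Then $\cH$ is comparable to $\int u^5$. If $\cH$ is bounded, then $S=\emptyset$ for every sequence by \eqref{blow}, and (I) holds by Theorem \ref{simon}. So assume that $\cH$ is unbounded, in which case (I) fails.

\subsubsection*{Location of the bubbles}
Call $t>t_0$ a \emph{record time} if $\cH(t)=\max_{[t_0,t]}\cH$. Let $t_k\to\infty$ be any sequence of record times. Then $\cH(t_k)\to\infty$, so $S\neq\emptyset$. Along a subsequence, the maximum defining $\cH(t_k)$ is attained by a fixed tip $p$. The derivative of $e^{K\sigma}H_{\psi_p}$ at $t_k$ is non-negative, so $D_{\psi_p}(t_k)\leq0$ by \eqref{Hmono}. Proposition \ref{liminf} gives
\begin{equation}\label{record}
\sum_{x\in S}\big(\psi_0(x)+\varepsilon_1\chi_p(x)\big)d_x\leq0.
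\end{equation}
If $u_\infty>0$, all $d_x$ are positive by Lemma \ref{defect}, which is impossible. Hence $u_\infty=0$ and $N_k\to0$. Moreover all $d_x$ are finite, so every $x\in S$ with $\alpha_x>0$ is simple.

By \eqref{d2}, the tips contribute at least $-2C_2\varepsilon_1$ to \eqref{record}. So by \eqref{d1} every $x\in S\setminus P$ satisfies
\begin{equation}\label{reg}
\max\{c_1/A_x,\alpha_x\}\leq\psi_0(x)d_x\leq2C_2\varepsilon_1.
\end{equation}
As $A_x$ is bounded away from $P$, for small $\varepsilon_1$ the set $S$ lies in the union of the balls $B_{\rho_0}(p')$, $p'\in P$. Next, $\sum\psi_0(x)d_x\geq-C_2\varepsilon_2$, so \eqref{record} gives $\sum\chi_p(x)d_x\leq c_1/4$. By \eqref{quiet}, $p$ is quiet. Then \eqref{height2} gives
$$
\limsup N_k\int\chi_pu_k^5\leq C_3,
$$
with $C_3$ independent of $\varepsilon_1$. By \eqref{four} and Lemma \ref{Rconv},
$$
H_{\psi_{p'}}-H_{\psi_0}=\varepsilon_1\Big(\frac{24}5+o(1)\Big)\int\chi_{p'}u^5,\qquad p'\in P.
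$$
Since $p$ attains the maximum, the bound $C_3$ holds for every tip. By \eqref{height}, $\alpha_x\geq c_3$ for all $x\in S$, where $c_3>0$ is independent of $\varepsilon_1$. If $2C_2\varepsilon_1<c_3$, then \eqref{reg} shows that $S\subset P$.

Thus $I=S$ consists of simple tips. By \eqref{record} and \eqref{dx}, one of them has non-positive mass. Taking for $1/a_{p,k}$ the scale $\lambda_k$ at $p\in I$, we have $u_k-W\to0$ in $L^4$. By \eqref{e1}, $L(u_k-W)\to0$ in $L^{4/3}$, so the convergence holds in $H^1$. This is (II).

\subsubsection*{The upper bound}
Put $N(t)=\int u^3$. We have shown that every sequence of record times tending to infinity has a subsequence along which $N\cH$ is bounded. So $N\cH\leq C$ at all record times. By \eqref{four}, $-D_{\psi_p}\leq C\int u\leq CN$ at all times $t\geq t_0$. Hence, by \eqref{Hmono}, the locally Lipschitz function $\cH^*(t)=\max_{[t_0,t]}\cH$ satisfies $(\cH^*)'\leq C/\cH^*$ almost everywhere. Therefore $\int u^5\leq C\sqrt t$. Applying \eqref{blow} at a maximum point gives $\max u\leq C(1+\int u^5)\leq C\sqrt t$.

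\subsubsection*{The blow up rate}
Put $\tilde u=(\sigma/12)^{1/2}u$. Then
$$
F=L\tilde u-12\tilde u^3=\frac{12}\sigma(R-\sigma)\tilde u^3,\qquad\|F\|_{H^{-1}}\leq C\delta,\qquad\partial_t\tilde u^3=-\frac\sigma8F+O(\delta^2)\tilde u^3.
$$
Suppose that (II) holds and no principal minor of $\M_I$ vanishes. For large $k$ we have $\tilde u(t_k)\in\cU_\varepsilon$. As long as $\tilde u(t)\in\cU_\varepsilon$, Lemma \ref{static} gives
\begin{equation}\label{trap}
|a|^2+\|\xi\|\leq C\delta.
\end{equation}
Since $\delta\to0$, it follows that $\tilde u(t)\in\cU_\varepsilon$ for all large $t$, and that $a\to0$ and $\xi\to0$. Differentiating \eqref{orth}, we obtain
$$
\Big(\frac{8\pi^2}{5|\Gamma_p|}+o(1)\Big)\frac{a_p'}{a_p}+\sum_{p'\neq p}O(a_pa_{p'})\frac{a_{p'}'}{a_{p'}}=-\frac\sigma8\int FZ_p+O(\delta^2).
$$
In particular $a_p'/a_p=O(\delta)$. By \eqref{FZ} and \eqref{trap},
$$
\frac{a_p'}{a_p}=90|\Gamma_p|\,a_p\big((\M_Ia)_p+o(|a|)\big)+O(\delta^2).
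$$
The last term is integrable. We remove it by multiplying $a_p$ by a factor tending to $1$, which changes $W$ by $o(1)$ in $H^1$. Then
\begin{equation}\label{ode}
(1/a_p)'=-90|\Gamma_p|\big((\M_Ia)_p+o(|a|)\big).
\end{equation}

The off-diagonal entries of $\M_I$ are positive, so its largest eigenvalue $\mu_1\neq0$ has a positive eigenvector $z$. If $\mu_1>0$, then \eqref{ode} shows that $\sum_pz_p/(|\Gamma_p|a_p)$ is eventually decreasing, contrary to $a\to0$. So $\M_I$ is negative definite.

Let $m=\min_pz_p/a_p$, which is comparable to $1/|a|$. At a minimizing index we have $(\M_Ia)_p\leq(\M_Iz)_p/m=\mu_1z_p/m$. Hence $m'\geq c/m$ almost everywhere for large $t$, and $|a|\leq Ct^{-1/2}$. Inserting this into \eqref{ode} gives $1/a_p\leq Ct^{1/2}$. So $y=\sqrt t\,a$ stays in a compact subset of $(0,\infty)^I$, and
$$
\frac{dy_p}{d\log t}=-|\Gamma_p|y_p^2\,\partial_p\Phi(y)+o(1),\qquad\Phi(y)=-45\,y\cdot\M_Iy-\sum_{p\in I}\frac{\log y_p}{2|\Gamma_p|}.
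$$
The function $\Phi$ is strictly convex and proper on $(0,\infty)^I$, and its critical point equation is the equation for $b$. For large $t$, $\Phi(y)$ decreases at a definite rate in $\log t$ outside any given neighborhood of $b$. Thus $y\to b$, which proves \eqref{rate}.

\subsubsection*{Existence of non-convergent solutions}
Let $A_p<0$ and $I=\{p\}$. Put $\mathcal J(v)=\frac12\int vLv-3\int v^4$. Along the flow $\mathcal J(\tilde u)=\sigma^2\mathrm{Vol}/48$, which is non-increasing. Since $a\partial_a\mathcal J(W)=\int eZ_p$, \eqref{e2} gives
$$
\mathcal J(W)=\mathcal J_p+(48\pi^2|\M_{pp}|+o(1))a^2,\qquad\mathcal J_p=8\pi^2/|\Gamma_p|.
$$
Suppose that $\tilde u\in\cU_\varepsilon$. We have $\int F\tilde u=0$, so \eqref{FW} gives $\int W^3\xi=O(a^2+\|\xi\|^2)$. Expanding $\mathcal J$ at $W$ and using \eqref{e1}, \eqref{e3} and \eqref{orth}, we find for small $\varepsilon$
$$
c(a^2+\|\xi\|^2)\leq\mathcal J(\tilde u)-\mathcal J_p\leq C(a^2+\|\xi\|^2).
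$$
Hence, if $\tilde u(0)\in\cU_{\varepsilon'}$ with $\varepsilon'\ll\varepsilon$, then $\tilde u(t)\in\cU_{\varepsilon/2}$ for all $t$. This is a non-empty $H^1$-open condition on the smooth positive function $u_0$. By \eqref{trap}, $a\to0$ and $\xi\to0$. So (II) holds with $I=\{p\}$. \hfill$\square$

\subsection*{Proof of Corollary \ref{cor}}
Part (a) is contained in Theorem \ref{main}. In (b), alternative (II) shows that the volume equals $|S^4|/|\Gamma_p|$. Along any sequence of times tending to infinity, $S\neq\emptyset$ by Theorem \ref{simon}. By \eqref{blow}, the bubble at $x\in S$ has volume at least $|S^4|/|\Gamma_x|$. So $S=\{p\}$ and this one bubble carries all the volume. It is therefore $\Gamma_p$-invariant, and as above $u-W_{p,a}\to0$ in $H^1$, with $a=2/\max u$. The rate for $A_p\neq0$ is \eqref{rate}. \hfill$\square$

\subsection*{Proof of Theorem \ref{einstein}}
On a compact $\mathrm{RCD}$ space, an $H^1$ function with bounded Laplacian is Lipschitz, with a bound in terms of the suprema of the function and of its Laplacian \cite{Ji}. By Theorem \ref{clv} this applies to $u(t)$ for $t>0$. Taking $\hat g=g_0$, Lemma \ref{obata} gives $D\geq0$. So by Proposition \ref{mono}
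$$
\int f\,dV_g=\int u^{\frac{2(n+1)}{n-2}}dV_{g_0}
$$
stays bounded. Hence, in the equation
$$
-\tfrac{4(n-1)}{n-2}\Delta u=\big(Ru^{\frac4{n-2}}-n(n-1)\big)u,
$$
the potential is bounded in $L^{(n+1)/2}$. As $(n+1)/2>n/2$ and the volume is fixed, Moser's Harnack inequality gives $c\leq u\leq C$ for $t\geq1$. Then $\Delta u$ is bounded, and the functions $u(t)$ are uniformly Lipschitz.

Let $u_\infty$ be a uniform limit along a sequence $t_k\to\infty$. By Lemma \ref{Rconv}, $g_\infty=u_\infty^{4/(n-2)}g_0$ has constant scalar curvature. By Lemma \ref{obata} with $\hat g=g_0$, it is Einstein.

Now take $\hat g=g_\infty$. Again $D\geq0$, so by Proposition \ref{mono} the integral $\int f^{n+1}dV_{g_\infty}$ converges as $t\to\infty$. Its limit is $\mathrm{Vol}(g_\infty)$, because $f(t_k)\to1$. On the other hand, $\int f^ndV_{g_\infty}=\mathrm{Vol}(g_\infty)$ for all $t$. By the equality case of H\"older's inequality, every uniform limit point of $f(t)$ equals $1$. Thus $u(t)\to u_\infty$. \hfill$\square$

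\end{document}
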